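\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cyc}[1]{\mathrm C_{#1}}
\newcommand{\dih}[1]{\mathrm D_{#1}}
\newcommand{\sym}[1]{\mathrm S_{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\GL}{GL}
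\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\STw}{\ST_{\mathrm{Tw}}}

\begin{document}
\title{A local-global principle for\\ Sato-Tate groups of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a polarized abelian variety of dimension at most $3$, a curve of genus $2$ or $3$, or a hyperelliptic curve of any genus, over any number field. We show that a subgroup of the twisting Sato-Tate group of $X$ comes from a twist of $X$ if and only if it satisfies finitely many local conditions, and we prove the same for the Galois groups attached to the twists. The bound on the dimension is sharp: the statement fails over $\Q$ in every dimension $g\geq4$. As an application, we extend to all number fields the classification, due to Fit\'e and Sutherland over $\Q$, of the Galois groups attached to twists of $y^2=x^5-x$ and $y^2=x^6+1$.
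\end{abstract}

\tableofcontents

\section{Introduction}

To an abelian variety $A$ of dimension $g$ over a number field $k$, Serre \cite{Se12} attaches a compact group $\ST(A)\subseteq\mathrm{USp}(2g)$ whose Haar measure should describe the distribution of the normalized Euler factors of $A$. This group can change a great deal under twisting. Fit\'e and Sutherland \cite{FS14} showed that the Sato-Tate groups of all twists of a curve of small genus lie in a single compact group, the \emph{twisting Sato-Tate group}. Their main theorem \cite[Thm.~1.4]{FS14} concerns the $\Q$-twists of
\begin{equation}\label{eq:curves}
y^2=x^5-x\qquad\text{and}\qquad y^2=x^6+1.
\end{equation}
It attaches to each twist a triple of Galois groups that determines its Sato-Tate distribution, and shows that exactly $20$ and $21$ triples occur, respectively. The twists realizing these triples were found by a computer search.

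We consider the general question behind that theorem: given a curve or a polarized abelian variety over $k$, which Galois groups and which Sato-Tate groups arise from its twists over $k$? We answer it over every number field, in dimension $g\leq3$ and for hyperelliptic curves of every genus. The answer is that all obstructions are local.

Throughout, number fields lie in a fixed algebraic closure $\Qbar$, and $G_{k'}$ is the absolute Galois group of a field $k'$. Curves are smooth, projective and geometrically connected. A curve is called hyperelliptic if it is so over $\Qbar$, and a conic is a curve of genus $0$. A real place that becomes complex in an extension is counted as ramified.

\subsection{The type of a twist}

Let $X/k$ be either a curve of genus $g\geq2$ with Jacobian $A$, or an abelian variety $A$ of dimension $g$ together with a polarization. Let $F/k$ be the minimal extension over which the Sato-Tate group of $A$ becomes connected. It is finite and Galois, and all automorphisms of $X$ are defined over it. Put
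$$
G=\Aut(X_\Qbar),\qquad \Gamma=\Gal(F/k),\qquad G_X=G\rtimes\Gamma .
$$
These are finite groups. A twist $X'/k$ of $X$ and an isomorphism $\phi\colon X'_\Qbar\to X_\Qbar$ give a homomorphism
$$
\lambda_\phi\colon G_k\to G_X,\qquad \lambda_\phi(\sigma)=\bigl(\phi\,({}^\sigma\phi)^{-1},\ \sigma|_F\bigr).
$$
We call its image the \emph{type} of the twist. Changing $\phi$ conjugates the type by an element of $G$.

\begin{definition}
Let $H$ be a finite group with a surjection onto $\Gamma$. A \emph{solution} for $H$ over a field $k'\supseteq k$ is a continuous homomorphism $G_{k'}\to H$, not necessarily surjective, that lifts the natural map $G_{k'}\to\Gamma$. We call $H$ \emph{locally unobstructed} if it has a solution over $k_v$ for each of the finitely many places $v$ that ramify in $F$. A subgroup of $G_X$ is \emph{admissible} if it surjects onto $\Gamma$.
\end{definition}

At an unramified place a solution always exists, since one may lift a Frobenius element arbitrarily. Every type is admissible and locally unobstructed.

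In \S\ref{sec:tw} we recall the twisting Sato-Tate group $\STw(X)$ and define a surjection $\varepsilon$ from $G_X$ to its component group. A twist of type $H$ has Sato-Tate group $S_H$, the union of the components in $\varepsilon(H)$. We say that an open subgroup $S\subseteq\STw(X)$ \emph{comes from a twist} if $S=S_H$ for the type $H$ of some twist. For any open subgroup $S$ we put $H_S=\varepsilon^{-1}(S/S^0)$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $k$ be a number field, and let $X/k$ be a polarized abelian variety of dimension at most $3$, a curve of genus $2$ or $3$, a hyperelliptic curve of any genus $g\geq2$, or a smooth plane curve of degree $n\geq4$ prime to $3$.
\begin{enumerate}[\rm (i)]
\item A subgroup $H\subseteq G_X$ is the type of a twist of $X$ if and only if it is admissible and locally unobstructed.
\item For such an $H$, let solutions $\lambda_v$ over $k_v$ be given at finitely many places $v$. Then there is a twist of type $H$ for which $\lambda_\phi|_{G_{k_v}}$ is conjugate in $H$ to $\lambda_v$ at each of these places.
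\item An open subgroup $S\subseteq\STw(X)$ comes from a twist if and only if $H_S$ is admissible and locally unobstructed. In particular, $\STw(X)$ itself comes from a twist.
\end{enumerate}
\end{theorem}

The restriction on the dimension cannot be weakened.

\begin{theorem}\label{thm:sharp}
For every $g\geq4$ there is a polarized abelian variety of dimension $g$ over $\Q$ for which both {\rm(i)} and the equivalence in {\rm(iii)} are false.
\end{theorem}

For the curves \eqref{eq:curves} the local conditions can be made explicit. As in \cite{FS14}, we use the models
$$
C^0_2\colon y^2=x^6-5x^4-5x^2+1,\qquad C^0_3\colon y^2=x^6+1 .
$$
For $d=2,3$, the Jacobian of $C^0_d$ is $\Q$-isogenous to $E^2$, where $E/\Q$ has complex multiplication (CM) by $M=\Q(\sqrt{-d})$. Let $C$ be a twist of $C^0_d$ over a number field $k$. Let $K/k$ be the field of definition of $\End(\Jac(C)_\Qbar)$, let $L/k$ be that of $\Hom(E_\Qbar,\Jac(C)_\Qbar)$, and consider the triple of abstract groups
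$$
T(C)=[\Gal(L/k),\Gal(K/k),\Gal(L/kM)].
$$
The vector $z(C)$ counts, for each pair $(s,r)$, the elements of order $s$ in $\Gal(L/k)$ whose image in $\Gal(K/k)$ has order $r$, separately inside and outside $\Gal(L/kM)$.

Let $B_p$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. A number field splits $B_p$ if and only if it has no real place and all of its local degrees above $p$ are even.

\begin{theorem}\label{thm:explicit}
Let $k$ be a number field, let $d\in\{2,3\}$, and let $C$ range over the twists of $C^0_d$ over $k$.
\begin{enumerate}[\rm (i)]
\item The exact numbers of types (up to conjugacy) and of triples $T(C)$ are as follows.
\begin{center}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{$d=2$}&\multicolumn{2}{c}{$d=3$}\\
&types&triples&types&triples\\\hline
$k$ does not split $B_d$&$24$&$20$&$36$&$21$\\
$k$ splits $B_d$ and $M\not\subseteq k$&$27$&$23$&$38$&$23$\\
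$M\subseteq k$&$16$&$15$&$16$&$14$\\\hline
\end{tabular}
\end{center}
\item Each of $T(C)$ and $z(C)$ determines the other, and each determines the group $\ST(\Jac(C))$.
\end{enumerate}
\end{theorem}

The proof identifies the groups in each case. For $k=\Q$ we recover the numbers $20$ and $21$, with no search for curves. The Sato-Tate conjecture holds for all of these twists by a theorem of Johansson \cite{Joh17}, and their moments are given by \cite[\S3.3]{FS14}. Thus Theorem~\ref{thm:explicit} also determines which limiting distributions occur over each $k$.

Theorem~\ref{thm:main} is proved in \S\ref{sec:lg}. It rests on a birational description of twisted quotients of $\PP^2$, including those without rational points (Theorem~\ref{thm:quot}). Theorems~\ref{thm:explicit} and~\ref{thm:sharp} are proved in \S\ref{sec:curves} and \S\ref{sec:four}. We do not determine the least genus of a \emph{curve} for which the principle fails; see Remark~\ref{rem:curves}.

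\subsection{Earlier work}

The group $G_X$, the map $\lambda_\phi$ and the twisting Sato-Tate group are adapted from \cite{FS14}. That analysis was later carried out for $y^2=x^8-14x^4+1$ in \cite{ACLLM}, and for the Fermat and Klein quartics, with a varying base field, in \cite{FLS18}. The classifications in \cite{FKRS12,FKS25} let both the abelian variety and the field vary, and \cite{FG18} gives one field over which all Sato-Tate groups of abelian surfaces occur. Equations for twists are studied in \cite{Car06,Lor18,LL19}. In particular, Lorenzo Garc\'ia \cite{Lor18} describes twists by Galois embedding problems and treats plane quartics one automorphism group at a time.

On the geometric side, Trepalin proved that $\PP^2_k/G$ is rational for finite $G\subseteq\PGL_3(k)$ \cite{Tre14}, and described quotients of Severi-Brauer surfaces by finite groups of $k$-automorphisms \cite{Tre21}. Bresciani and Yang \cite{BY26} study the representations of dimension at most $3$ for which there is never an obstruction to descent. The link between solutions and points on a quotient variety (Lemma~\ref{lem:versal}) is standard, and a version of it appears in their paper. It is well known that the Grunwald-Wang phenomenon produces embedding problems that violate the Hasse principle; see for example \cite[\S7]{LS24}. Lemma~\ref{lem:Q16} is an example of this kind.

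\section{The twisting Sato-Tate group}\label{sec:tw}

Fix a prime $\ell$ and an embedding $\Q_\ell\hookrightarrow\C$. Let $\varrho$ be the representation of $G_k$ on $V_\ell(A)$, let $\cG$ be the Zariski closure of its image, and put $\cG^1=\cG\cap\Sp_{2g}$. By definition, $\ST(A)$ is a maximal compact subgroup of $\cG^1(\C)$. The groups $\cG$, $\cG^1$ and $\ST(A)$ have the same component group, and $\varrho$ identifies it with $\Gamma$; see \cite[\S8.3]{Se12} and \cite[\S3]{BK15}. The identity component $\cG^0$ commutes with $\End(A_\Qbar)$, so all endomorphisms of $A$ are defined over $F$.

The group $G$ acts faithfully and symplectically on $V_\ell(A)$, and we have $\varrho(\sigma)\gamma\varrho(\sigma)^{-1}={}^\sigma\gamma$ for $\gamma\in G$. Hence $G\cdot\cG^1$ is an algebraic group with the same identity component as $\cG^1$.

\begin{definition}
The group $\STw(X)$ is a maximal compact subgroup of $(G\cdot\cG^1)(\C)$. The homomorphism $\varepsilon$ from $G_X$ onto the common component group of $G\cdot\cG^1$ and $\STw(X)$ is
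$$
\varepsilon(\gamma,\sigma)=\gamma\varrho(\sigma)\cG^0\cap\Sp_{2g}.
$$
\end{definition}

For curves of genus at most $3$, the group $\cG^1$ is the base change of the algebraic Sato-Tate group \cite{BK15}, so this agrees with \cite[\S2]{FS14}.

\begin{lemma}\label{lem:tw}
The following hold.
\begin{enumerate}[\rm (i)]
\item An admissible subgroup $H$ is a type if and only if it has a surjective solution over $k$.
\item If a twist has type $H$, then $\phi$ identifies its Sato-Tate group with $S_H$.
\item If $(\gamma,\sigma)\in\ker\varepsilon$, then $\gamma\,{}^\sigma\alpha\,\gamma^{-1}=\alpha$ for all $\alpha\in\End(A_\Qbar)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solutions for $G_X$ over $k$ are the same as continuous cocycles $G_k\to G$. Every such cocycle comes from a twist, by Galois descent. This gives (i).

For (ii), put $\xi(\sigma)=\phi({}^\sigma\phi)^{-1}$. The map $\phi$ carries the $\ell$-adic representation of the twist to $\sigma\mapsto\xi(\sigma)\varrho(\sigma)$. On the open subgroup $\ker\lambda_\phi$ this agrees with $\varrho$ and has Zariski dense image in $\cG^0$. The closure of the full image is therefore the union of the cosets $\gamma\varrho(\sigma)\cG^0$ with $(\gamma,\sigma)\in H$. Its intersection with $\Sp_{2g}$ has $S_H$ as a maximal compact subgroup.

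In (iii), the element $\gamma\varrho(\sigma)$ lies in $\cG^0$, so it commutes with $\alpha$.
\end{proof}

\section{Twisted quotients of the projective plane}\label{sec:quot}

In this section and in \S\ref{sec:emb}, $F/k$ is any finite Galois extension of number fields, $\Gamma$ is its Galois group, and $H\to\Gamma$ is a surjection of finite groups with kernel $H_0$. An action of $H$ on an object over $F$ is \emph{semilinear} if $H$ acts on scalars through $\Gamma$. A semilinear collineation is a transformation of projective space induced by a semilinear automorphism of the underlying vector space.

\begin{theorem}\label{thm:quot}
Let $H$ act on $\PP^2_F$ by semilinear collineations. Then $F(\PP^2)^H$ is the function field of one of the following varieties over $k$:
\begin{enumerate}[\rm (a)]
\item the product of a conic and $\PP^1$;
\item a Severi-Brauer surface;
\item a torsor under a two-dimensional torus $T$ whose class in $H^1(k,T)$ is killed by $3$.
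\end{enumerate}
\end{theorem}

We will use the following familiar consequence of Hilbert's Theorem 90.

\begin{lemma}\label{lem:line}
Let a finite group $H$ act on a field $N(u)$ of characteristic $0$, with $u$ transcendental over $N$. If $H$ preserves $N$ and the line $Nu$, then $N(u)^H=N^H(t)$ for some $t$.
\end{lemma}

\begin{proof}
The kernel $H'$ of the action on $N$ multiplies $u$ by roots of unity, so $N(u)^{H'}=N(u^m)$ for some $m$. The group $H/H'$ acts faithfully on $N$ and semilinearly on $Nu^m$. It therefore fixes a nonzero $t\in Nu^m$, and $N(t)^{H/H'}=N^H(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
Put $\cF=F(\PP^2)$. Replacing $H$ by its image, we assume that $H_0\subseteq\PGL_3(F)$, and we argue by induction on $|H_0|$. We may replace $F$ by a larger Galois extension $F'/k$, and $H$ by $H\times_\Gamma\Gal(F'/k)$, without changing $H_0$ or $\cF^H$. We do so whenever we need roots of unity or a change of coordinates.

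If $H_0=1$, Galois descent puts us in case (b). Suppose that $H_0\neq1$. Recall that a \emph{homology} is an element of $\PGL_3$ conjugate to $\mathrm{diag}(1,1,\zeta)$ with $\zeta\neq1$.

\medskip\noindent\emph{Case 1: $H_0$ contains a homology.}
Each homology in $H_0$ has a unique lift to $\GL_3(F)$ with eigenvalues $1,1,\zeta$. Let $R$ be the group generated by these reflections. It is finite, because its image in $\PGL_3$ and its image under the determinant are finite. By the Chevalley-Shephard-Todd theorem, $P=F[x_1,x_2,x_3]^R$ is a polynomial ring on three homogeneous generators, and $\cF^R$ is the field of fractions of degree $0$ of $P$.

Let $\tilde H$ be the group of all semilinear maps lifting elements of $H$. It is an extension of $H$ by $F^*$. It normalizes $R$, so it acts on each graded piece $P_e$, with $F^*$ acting by scalars. Choose an $F$-linear projection of $P_e$ onto the subspace spanned by products of elements of smaller positive degree. Its conjugate by an element of $\tilde H$ depends only on the image of that element in $H$. Averaging over $H$, we obtain an $\tilde H$-stable complement to this subspace. We may therefore choose generators $f_1,f_2,f_3$ of $P$ so that those of any given degree span an $\tilde H$-stable space.

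If the three degrees are equal, then $\cF^R=F(f_1/f_3,f_2/f_3)$ is the function field of a new plane, on which $H$ acts by semilinear collineations. The homologies in $H_0$ act trivially on it, and we conclude by induction.

Otherwise, we may assume that $\deg f_3$ differs from the other two degrees. The Laurent monomials of degree $0$ in the $f_j$ form a free abelian group with a basis $s,u$ in which $s$ does not involve $f_3$. Then $\cF^R=F(s,u)$. The field $N=F(s)$ consists of the fractions of degree $0$ of $F[f_1,f_2]$, so it is $H$-stable. Moreover $h(f_j)/f_j\in N$ for all $h\in\tilde H$ and all $j$, so $Nu$ is $H$-stable. By Lemma~\ref{lem:line}, $\cF^H=N^H(t)$. By L\"uroth's theorem, $N^H$ is the function field of a conic over $k$. We are in case (a).

\medskip
Assume from now on that $H_0$ contains no homology. Every nontrivial element of $H_0$ then has three distinct eigenvalues and exactly three fixed points. An involution in $\PGL_3$ is a homology, so $|H_0|$ is odd. The preimage of $H_0$ in $\SL_3(\Qbar)$ also has odd order, and so has no irreducible representation of degree $2$. The primitive finite subgroups of $\PGL_3(\C)$ have orders $36$, $60$, $72$, $168$, $216$ and $360$ \cite[Ch.~V]{Bli17}, so $H_0$ is not primitive. Thus in suitable coordinates $H_0$ is either diagonal, or irreducible and monomial with image of order $3$ in $\sym3$.

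Let $\Lambda$ be the group of Laurent monomials of degree $0$ in $x_1,x_2,x_3$, and let $\omega$ be a primitive cube root of unity. We identify $\Lambda$ with $\Z[\omega]$ by sending $x_1/x_2$, $x_2/x_3$, $x_3/x_1$ to $1,\omega,\omega^2$. The $3$-cycles in $\sym3$ then act as multiplication by $\omega^{\pm1}$, and the transpositions act as the reflections $z\mapsto-\omega^j\bar z$. Let $D$ be the diagonal subgroup of $H_0$, which is nontrivial, and let $I\subseteq\Lambda$ be the lattice of $D$-invariant monomials. Then $D=\Hom(\Lambda/I,F^*)$, and $\cF^D$ is the fraction field of the group algebra $F[I]$.

\medskip\noindent\emph{Case 2: $H_0=D$.}
The group $H$ permutes the fixed points of $H_0$, which are the three coordinate points. If it fixes one of them, say the third, then Lemma~\ref{lem:line} applies with $N=F(x_1/x_2)$ and $u=x_3/x_1$, and we are in case (a).

Otherwise $I$ is an ideal of $\Z[\omega]$. The group $\Gamma$ acts on $F[I]$ by sending monomials to scalar multiples of monomials. Hence $\operatorname{Spec}F[I]^\Gamma$ is a torsor under the torus $T/k$ with character lattice $I$. Let $k_1/k$ be the cubic extension corresponding to the stabilizer in $\Gamma$ of a coordinate point. The group $\Gal(F/k_1)$ acts on $I$ trivially or through a single reflection. The six generators of $I$ form a regular hexagon, and a reflection of this hexagon interchanges two vertices at an angle of $\pi/3$ or $2\pi/3$. These two vertices are a basis of $I$. Thus $I$ is a permutation module over $k_1$, and $H^1(k_1,T)=0$. By restriction and corestriction, $H^1(k,T)$ is killed by $3$. We are in case (c).

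\medskip
It remains to treat irreducible $H_0$. Then $I$ is a proper nonzero ideal of $\Z[\omega]$. It is not divisible by an integer $n>1$, since otherwise $D$ would contain a homology of order $n$. Hence either $I=(\sqrt{-3})$, or $I$ is divisible by a split prime $\mathfrak p$ but not by $\bar{\mathfrak p}$.

\medskip\noindent\emph{Case 3: $H_0$ is irreducible and $I\neq(\sqrt{-3})$.}
Let $p\neq3$ be the prime below $\mathfrak p$. The $p$-part of $D$ is nontrivial and is the unique Sylow $p$-subgroup of $H_0$. So $H$ permutes its fixed points, the three coordinate points. It follows that $H$ normalizes $D$ and preserves $I$. Since $\bar I\neq I$, the image of $H$ in $\sym3$ contains no transposition.

Let $m_1$ be a monomial that generates the ideal $I$, and let $m_2,m_3$ be its cyclic permutations. Then $m_1m_2m_3=1$ and $\cF^D=F(m_1,m_2)$. Write $m_j=y_j/y_{j+1}$, with indices modulo $3$, so that $\cF^D$ is the function field of a plane with coordinates $y_j$. An element of $H$ acts by $m_j\mapsto c_jm_{j+e}$ for some $e$ and some $c_j\in F^*$ with $c_1c_2c_3=1$. This is the semilinear collineation $y_j\mapsto b_jy_{j+e}$, where $b_j/b_{j+1}=c_j$. As $D$ acts trivially on the new plane, we conclude by induction.

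\medskip\noindent\emph{Case 4: $H_0$ is irreducible and $I=(\sqrt{-3})$.}
After rescaling the coordinates, $H_0\simeq(\Z/3\Z)^2$ is generated by $\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic permutation of the coordinates. Each of its four subgroups of order $3$ fixes the vertices of a triangle. The four triangles are
$$
x_1x_2x_3=0,\qquad x_1^3+x_2^3+x_3^3=3\omega^jx_1x_2x_3\quad(j=0,1,2).
$$
They are permuted by $H$, so $H$ preserves the Hesse pencil $x_1^3+x_2^3+x_3^3=s\,x_1x_2x_3$. The group $H_0$ acts simply transitively on the nine base points of this pencil, and it acts on the generic member $\mathcal E/F(s)$ as the group of translations by $3$-torsion points \cite{AD09}.

Choose a base point $O$ as the origin of $\mathcal E$, and let $H_O$ be its stabilizer, so that $H=H_0\rtimes H_O$. The function field of $\mathcal E$ is $\cF$, and multiplication by $3$ gives an isomorphism $[3]^*\colon\cF\to\cF^{H_0}$. An element of $H_O$ acts on the pair $(\mathcal E,O)$ over an automorphism of $F(s)$. It therefore respects the group law and commutes with $[3]^*$. Hence
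$$
\cF^H=(\cF^{H_0})^{H_O}\simeq\cF^{H_O}.
$$
Since $H_O\simeq\Gamma$, we are in case (b).
\end{proof}

\section{The local-global principle}\label{sec:lg}

\subsection{Embedding problems with a small representation}\label{sec:emb}

Call a representation \emph{small} if it is faithful and is the direct sum of a subrepresentation of dimension $1$, $2$ or $3$ and any number of subrepresentations of dimension $1$.

Let $V$ be a faithful semilinear representation of $H$ over $F$, and let $U\subseteq V$ be the dense open subvariety on which $H_0$ acts freely. Regarding $U$ as a scheme over $k$, put $Y=U/H$. This is a smooth geometrically integral variety over $k$, and $U\to Y$ is an $H$-torsor.

\begin{lemma}\label{lem:versal}
Let $k'\supseteq k$ be a field. The fiber over a point of $Y(k')$ defines a solution for $H$ over $k'$, up to conjugacy. Every solution arises in this way, from a point that can be chosen in any given dense open subset of $Y$.
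\end{lemma}

\begin{proof}
The group $H\times_\Gamma G_{k'}$ acts on $V\otimes_F\overline{k'}$, with $(h,\sigma)$ acting as $h\otimes\sigma$. A point of $Y(k')$ is a free orbit $H_0u$ that is stable under this group. For each $\sigma$ there is then a unique $\lambda(\sigma)\in H$ above $\sigma|_F$ such that $\lambda(\sigma)\otimes\sigma$ fixes $u$. The map $\lambda$ is the solution attached to the fiber.

Conversely, a solution $\lambda$ defines a continuous semilinear action $\sigma\mapsto\lambda(\sigma)\otimes\sigma$ of $G_{k'}$. By Galois descent its fixed vectors form a $k'$-structure on $V\otimes_F\overline{k'}$, so they are Zariski dense. Any fixed vector $u$ above the given open subset gives back $\lambda$.
\end{proof}

We use two classical facts about a variety $Z/k$ that is a conic, a Severi-Brauer surface, or a torsor under a two-dimensional torus:
\begin{enumerate}[\rm (1)]
\item if $Z(k')\neq\emptyset$ for a field $k'\supseteq k$, then $Z$ is rational over $k'$;
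\item if $Z(k_v)\neq\emptyset$ for all places $v$, then $Z(k)\neq\emptyset$.
\end{enumerate}
For conics and Severi-Brauer surfaces these are the theorems of Ch\^atelet and of Albert-Brauer-Hasse-Noether. For torsors they follow from two theorems of Voskresenski\u\i: every torus of dimension $2$ is rational, and torsors under a rational torus satisfy the Hasse principle \cite[\S4.9, \S11.6]{Vos98}.

\begin{proposition}\label{prop:emb}
Suppose that $H$ has a small semilinear representation over $F$.
\begin{enumerate}[\rm (i)]
\item There is a variety $Z/k$, either a conic or as in Theorem~\ref{thm:quot}\,{\rm(b)} or {\rm(c)}, such that $H$ has a solution over a field $k'\supseteq k$ if and only if $Z(k')\neq\emptyset$.
\item If $H$ is locally unobstructed, then it has a surjective solution over $k$. This solution can be chosen conjugate to prescribed local solutions at finitely many places.
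\end{enumerate}
\end{proposition}

\begin{proof}
Write the representation as $V=V_1\oplus\dots\oplus V_m$, with $\dim V_1\leq3$ and $\dim V_j=1$ for $j>1$. Repeated use of Lemma~\ref{lem:line} gives
$$
k(Y)=F(V)^H=F(\PP(V_1))^H(t_1,\dots,t_m).
$$
The field $F(\PP(V_1))^H$ is $k$ if $\dim V_1=1$, is the function field of a conic if $\dim V_1=2$, and is described by Theorem~\ref{thm:quot} if $\dim V_1=3$. In each case $Y$ is birational over $k$ to the product of an affine space and a variety $Z$ of the stated kind. Part (i) follows from Lemma~\ref{lem:versal} and fact (1).

If $H$ is locally unobstructed, then $Z$ has points over all completions of $k$. By facts (1) and (2), $Y$ is rational over $k$, and so it satisfies weak approximation. Let solutions $\lambda_v$ be prescribed for $v$ in a finite set $\Sigma$. For each $h\in H_0$, add to $\Sigma$ a new finite place $v$ that splits completely in $F$, and let $\lambda_v$ be the unramified solution sending Frobenius to $h$.

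By Lemma~\ref{lem:versal}, each $\lambda_v$ comes from a point $y_v\in Y(k_v)$. The isomorphism class of the fiber of $U\to Y$ is locally constant on $Y(k_v)$, by Krasner's lemma. A point of $Y(k)$ close to all the $y_v$ therefore gives a solution $\lambda$ that is conjugate to $\lambda_v$ at each $v\in\Sigma$.

Let $H'$ be the image of $\lambda$. By the choice of the added places, the $H$-conjugates of $H'\cap H_0$ cover $H_0$. Since $H=H_0H'$ and $H'$ normalizes $H'\cap H_0$, these are all $H_0$-conjugates. A finite group is not the union of the conjugates of a proper subgroup. Hence $H_0\subseteq H'$, and $H'=H$.
\end{proof}

\subsection{Automorphism groups}

We return to the notation of the introduction.

\begin{lemma}\label{lem:small}
For $X$ as in Theorem~\ref{thm:main}, the finite \'etale group scheme $\Aut(X)$ has a small representation over $k$.
\end{lemma}

\begin{proof}
If $g\leq3$, take $H^0(A,\Omega^1)$, which is faithful in characteristic $0$.

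Let $X$ be hyperelliptic. Its hyperelliptic involution $w$ is central and defined over $k$. Let $f\colon X\to Q=X/\langle w\rangle$ be the quotient map. The canonical bundle $\omega_X$ and the pullback $f^*T_Q$ of the tangent bundle are defined over $k$ and carry natural actions of $\Aut(X)$. So does
$$
\mathcal L=\omega_X\otimes(f^*T_Q)^{-\lfloor(g-1)/2\rfloor},
$$
and $w$ acts by $-1$ on the fiber of $\mathcal L$ at a Weierstrass point. Over $\Qbar$ we have $\omega_X\simeq f^*\mathcal O(g-1)$ and $f^*T_Q\simeq f^*\mathcal O(2)$. Thus $\mathcal L$ is geometrically $f^*\mathcal O(1)$ if $g$ is even, and trivial if $g$ is odd. In both cases its sections come from $Q$ and have no common zero, so $w$ acts on $H^0(X,\mathcal L)$ by $-1$. Finally, $G/\langle w\rangle$ acts faithfully on $Q$. For even $g$ we may therefore take the two-dimensional space $H^0(X,\mathcal L)$. For odd $g$ we take $H^0(Q,T_Q)\oplus H^0(X,\mathcal L)$, whose summands have dimensions $3$ and $1$.

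Let $X$ be a smooth plane curve of degree $n\geq4$. Its automorphisms are collineations, so $\Aut(X)$ acts on $\omega_X=\mathcal O_X(n-3)$ and on $\omega_{\PP^2}|_X=\mathcal O_X(-3)$. If $3\nmid n$, it therefore acts on $\mathcal O_X(1)$, and we take $H^0(X,\mathcal O_X(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be the representation given by Lemma~\ref{lem:small}. Then $W\otimes_kF$ is a small semilinear representation of every admissible subgroup of $G_X$. Parts (i) and (ii) follow from Proposition~\ref{prop:emb} and Lemma~\ref{lem:tw}.

For (iii), suppose that $S=S_H$ for a type $H$. Then $H_S\supseteq H$, so $H_S$ is admissible and locally unobstructed. Conversely, if $H_S$ has these properties, then it is a type by (i), and $S_{H_S}=S$ because $\varepsilon$ is surjective. For $S=\STw(X)$ we have $H_S=G_X$, which has solutions because $G_X\to\Gamma$ splits.
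\end{proof}

\section{Twists of $y^2=x^5-x$ and $y^2=x^6+1$}\label{sec:curves}

\subsection{One ramified prime}

When $F$ is imaginary quadratic and only one prime ramifies in it, reciprocity reduces the local conditions to a single question about $H$.

\begin{proposition}\label{prop:oneprime}
Let $X/\Q$ be as in Theorem~\ref{thm:main}, and suppose that $F$ is an imaginary quadratic field $M$ in which only one prime $p$ ramifies. Let $k$ be a number field.
\begin{enumerate}[\rm (i)]
\item If $M\subseteq k$, then every subgroup of $G$ is the type of a twist of $X_k$.
\item If $M\not\subseteq k$, then an admissible subgroup $H\subseteq G_{X_k}=G_X$ is the type of a twist of $X_k$ if and only if $H\setminus G$ contains an involution or $k$ splits $B_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $X_k$ the role of $F$ is played by $kM$, so (i) is immediate from Theorem~\ref{thm:main}.

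For (ii), let $Z/\Q$ be the variety attached to $H$ by Proposition~\ref{prop:emb}. By Theorem~\ref{thm:main}, $H$ is a type over $k$ if and only if it has a solution over $k$, that is, if and only if $Z(k)\neq\emptyset$. The trivial homomorphism is a solution over $M$, so $Z(M)\neq\emptyset$. If $Z$ is not a conic, its cohomology class is therefore killed by both $2$ and $3$. In that case $Z(\Q)\neq\emptyset$, and we may replace $Z$ by $\PP^1$.

Thus we may assume that $Z$ is a conic. It has points over $\Q_q$ for every prime $q\neq p$, since $q$ is unramified in $M$. By Hilbert reciprocity, its quaternion algebra is split if $Z(\R)\neq\emptyset$ and is $B_p$ otherwise. Finally, a solution over $\R$ is the same as an involution in $H\setminus G$.
\end{proof}

The proposition applies to $C^0_d$ with $p=d$. It also applies, with $p=2$ and $p=7$, to the models of the Fermat and Klein quartics in \cite[\S3]{FLS18}, whose Jacobians are $\Q$-isogenous to cubes of CM elliptic curves.

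\subsection{The triples $T(C)$}

Let $X=(C^0_d)_k$, and let $w$ be the hyperelliptic involution. The group $G$ is $\GL_2(\mathbb F_3)$ for $d=2$. For $d=3$ it is $\cyc3\rtimes\dih4$, where $\dih4$ acts with kernel $\dih2$. Here $\cyc n$ is cyclic of order $n$ and $\dih n$ is dihedral of order $2n$. In both cases the center of $G$ is $\langle w\rangle$; see \cite[\S4.3, \S6]{FS14}.

\begin{lemma}\label{lem:triple}
If the twist $C$ has type $H$, then $\lambda_\phi$ identifies $\Gal(L/k)$ with $H$, $\Gal(L/kM)$ with $H\cap G$, and $\Gal(L/K)$ with $H\cap\langle w\rangle$.
\end{lemma}

\begin{proof}
The space $W=\Hom(E_\Qbar,\Jac(C^0_d)_\Qbar)\otimes\Q$ has dimension $2$ over $M$, and $G_X$ acts on it. The subgroup $G$ acts faithfully and $M$-linearly, and the other elements act antilinearly. The map $\phi$ identifies $\Hom(E_\Qbar,\Jac(C)_\Qbar)\otimes\Q$ with $W$, and $\End(\Jac(C)_\Qbar)\otimes\Q$ with $\End_M(W)$, in such a way that $G_k$ acts through $\lambda_\phi$. This gives the first two assertions. It also shows that $\Gal(L/K)$ consists of the elements of $H$ that act on $W$ as scalars. Such elements are central in $G$, and $w$ acts as $-1$.
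\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Suppose first that $M\not\subseteq k$. We use the following facts about the finite group $G_X$, which are computed in \cite[\S4.3, \S6]{FS14}.
\begin{itemize}
\item There are $27$ (for $d=2$) or $38$ (for $d=3$) conjugacy classes of admissible subgroups. In each case they give $23$ triples, and the triple and the vector $z$ determine each other.
\item The admissible subgroups with no involution outside $G$ are cyclic, of order $4$, $8$ or $12$ for $d=2$, and of order $4$ or $12$ for $d=3$. They make up the rows of the tables labeled $J(C_1)$, $C_{4,1}$ and $J(C_3)$, for the orders $4$, $8$ and $12$.
\item The numbers of elements of orders $4$, $8$, $12$ in $G_X\setminus G$ are $2$, $12$, $16$ for $d=2$, and $2$, $0$, $4$ for $d=3$.
\end{itemize}
We claim that each of these rows is a single conjugacy class. By the last fact there is just one admissible cyclic subgroup of order $4$, and for $d=3$ just one of order $12$. For $d=2$ there are three of order $8$ and four of order $12$. Each of these contains a unique cyclic subgroup of $G$ of order $4$ or $3$, respectively. Such a subgroup has three or four conjugates in $\GL_2(\mathbb F_3)$, respectively, and the claim follows.

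By Proposition~\ref{prop:oneprime}, all admissible subgroups occur if $k$ splits $B_d$. Otherwise exactly these three (for $d=2$) or two (for $d=3$) classes are missing. This gives the first two lines of (i). The group $S_H$ does not depend on $k$. If $H\setminus G$ contains an involution, then $H$ occurs over $\Q$, and its triple determines $S_H$ up to conjugacy in $\mathrm{USp}(4)$ by \cite[Thm.~1.4(iii)]{FS14}. Otherwise the triple determines $H$ itself up to conjugacy. This proves (ii).

Now suppose that $M\subseteq k$. Every subgroup of $G$ occurs, and Table~\ref{tab} lists the conjugacy classes. For $d=2$, the subgroups containing $w$ correspond to the $11$ classes of subgroups of $\sym4$. The others contain no lift of a double transposition, since these lifts have square $w$. They are $\cyc1$, $\cyc2$, $\cyc3$, and the two complements to $\langle w\rangle$ in the self-normalizing subgroup $\dih6$. For $d=3$, the classes are represented by $P$ and $\cyc3\rtimes P$, as $P$ runs over the $8$ classes of subgroups of $\dih4$.

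By Lemma~\ref{lem:triple}, the triple records the isomorphism class of $H$ and whether $w\in H$. The last line of (i) follows from the table. The vector $z$ tells whether $w\in H$ and gives the number of elements of each order, and these numbers distinguish the groups in any one entry of the table. Conversely, in each listed group containing $w$, all central involutions are equivalent under automorphisms, so the triple determines $z$. Finally, $S_H=\mathrm U(1)\cdot H\subseteq\mathrm U(2)\subseteq\mathrm{USp}(4)$ is the preimage of a subgroup of $\mathrm U(2)/\mathrm U(1)\simeq\mathrm{SO}(3)$ isomorphic to $\Gal(K/k)$. Isomorphic finite subgroups of $\mathrm{SO}(3)$ are conjugate, so the triple determines $S_H$ up to conjugacy.
\end{proof}

\begin{table}[ht]
\centering
\caption{Subgroups of $G$ up to conjugacy. An asterisk marks a group that accounts for two classes.}\label{tab}
\smallskip
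\small
\begin{tabular}{lll}
$d$&$w\notin H$&$w\in H$\\\hline
$2$&$\cyc1,\ \cyc2,\ \cyc3,\ \sym3^*$&$\cyc2,\ \cyc4,\ \dih2,\ \cyc6,\ \cyc8,\ \mathrm Q_8,\ \dih4,\ \dih6,\ \mathrm{SD}_{16},\ \SL_2(\mathbb F_3),\ G$\\
$3$&$\cyc1,\ \cyc2^*,\ \cyc3,\ \cyc6,\ \sym3$&$\cyc2,\ \cyc4,\ \dih2^*,\ \cyc6,\ \dih4,\ \cyc6\times\cyc2,\ \dih6,\ \cyc3\rtimes\cyc4,\ G$\\\hline
\end{tabular}
\end{table}

\section{Abelian varieties of dimension at least 4}\label{sec:four}

In this section $F=\Q(\sqrt7)$, $\sigma$ is the generator of $\Gamma=\Gal(F/\Q)$, and $\chi$ is the associated quadratic character. We first give an embedding problem that has only a global obstruction, and then find it inside a twisting Sato-Tate group.

\subsection{An embedding problem}

Realize the generalized quaternion group $\mathrm Q_{16}$ as the group of $2\times2$ monomial matrices of determinant $1$ whose nonzero entries lie in $\mu_8$. Map it onto $\Gamma$ with kernel the diagonal subgroup $\cyc8$.

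\begin{lemma}\label{lem:Q16}
The group $\mathrm Q_{16}$ is locally unobstructed, but has no solution over $\Q$.
\end{lemma}

\begin{proof}
A solution is a representation of determinant $1$ induced from a character $\psi$ of $G_F$ with values in $\mu_8$. The determinant of the induced representation is the product of $\chi$ and the composite of $\psi$ with the transfer. By class field theory, a solution therefore exists if and only if $\chi$ extends from the idele class group of $\Q$ to a $\mu_8$-valued character of the idele class group of $F$. The analogous statement holds at the ramified places $v=2,7$.

For these $v$, the field $F_v$ is $\Q_2(i)$ or $\Q_7(\sqrt7)$, and contains no primitive eighth root of unity. If $y\in F_v^*$ and $y^8\in\Q_v$, then ${}^\sigma y/y$ is a fourth root of unity. Hence $y^4\in\Q_v$ and $\chi_v(y^8)=1$. So $\chi_v$ defines a character of a subgroup of $F_v^*/F_v^{*8}$, and it extends to the whole group. This gives the local solutions.

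Suppose that a global extension $\psi$ exists. In every $\Q_v$, at least one of $2$, $-14$, $-7$ is a square $e^2$. Define $c_v\in F\otimes\Q_v$ to be
$$
e,\qquad e/\sqrt7,\qquad\text{or}\qquad 1+e/\sqrt7,
$$
respectively. In each case $c_v$ has norm $2$, and $c_v^4$ is $4$, $4$ or $-4$, respectively. We use the first choice at $v=7$ and the third at $v=2$. The $c_v$ form an idele $c$ of $F$, and $c^4$ is an idele of $\Q$. The Hilbert symbol $(-1,7)_v$ is nontrivial exactly for $v=2,7$, so
$$
\chi(c^4)=\prod_v(c_v^4,7)_v=(-1,7)_2=-1 .
$$
On the other hand, $\theta=3+\sqrt7$ also has norm $2$. By Hilbert's Theorem 90 for ideles, $\theta/c=y/{}^\sigma y=y^2/N(y)$ for some idele $y$ of $F$. Hence $c^4=\theta^4y^{-8}N(y)^4$, and $\psi$ is trivial on each of these three factors. This gives $\chi(c^4)=\psi(c^4)=1$, a contradiction.
\end{proof}

\subsection{The construction}

The next lemma is an instance of the standard construction of abelian surfaces from quadratic $\Q$-curves.

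\begin{lemma}\label{lem:surface}
There are an abelian surface $B/\Q$ and an elliptic curve $E/F$ without CM such that $B_F$ is isogenous to $E^2$, and $\sigma$ acts on $\End(B_F)\otimes\Q\simeq\mathrm M_2(\Q)$ as conjugation by an element with square $-3$.
\end{lemma}

\begin{proof}
For $a\neq0$ and $\beta\neq0,-4/27$, let $E_{a,\beta}$ be the elliptic curve $y^2=x^3+a(x-a\beta)^2$. Its isomorphism class depends only on $\beta$ and on the class of $a$ modulo squares. By the usual formulas \cite{Top93}, it is $3$-isogenous to $E_{-27a,\,-4/27-\beta}$.

Take $a=2+\sqrt7$ and $\beta=-2/27+r\sqrt7$ with $r\in\Q$. Only finitely many CM $j$-invariants lie in $F$, so we can choose $r$ such that $E=E_{a,\beta}$ has no CM. We have ${}^\sigma\beta=-4/27-\beta$ and ${}^\sigma a=-27a/(3a)^2$. So there is an isogeny $\mu\colon E\to{}^\sigma E$ of degree $3$ over $F$. The composite ${}^\sigma\mu\circ\mu$ is multiplication by $\pm3$, and its action on an invariant differential shows that this integer is a norm from $F$. Since $3$ is not a square modulo $7$, the integer is $-3$.

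Let $B$ be the Weil restriction of $E$ to $\Q$, so that $B_F=E\times{}^\sigma E$. The pair $(\mu,{}^\sigma\mu)$ defines an endomorphism $s_0$ of $B$ over $\Q$ with $s_0^2=-3$. The element $\sigma$ acts on $\mathrm M_2(\Q)$ as an involution, which is nontrivial because it interchanges the two projectors. It fixes $s_0$, so it is conjugation by a nonscalar element of $\Q(s_0)$ with scalar square. Such an element is a rational multiple of $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\zeta$ be a primitive eighth root of unity, and put $i=\zeta^2$ and $\sqrt{-2}=\zeta+\zeta^3$. We regard the elements of $\Q(\zeta)$, and the automorphisms $\tau_j\colon\zeta\mapsto\zeta^j$, as $\Q$-linear operators on $\Q(\zeta)$. Put
$$
G_1=\langle\zeta,\tau_3\rangle,\qquad s=i(1+\sqrt{-2})\,\tau_5 .
$$
The group $G_1$ has order $16$. The automorphism $\tau_3$ fixes $\sqrt{-2}$ and negates $i$, while $\tau_5$ fixes $i$ and negates $\sqrt{-2}$. Therefore
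\begin{equation}\label{eq:s}
s^2=-3,\qquad s\zeta s^{-1}=\zeta^5,\qquad s\tau_3s^{-1}=-\tau_3 .
\end{equation}
All square roots of $-3$ in $\mathrm M_4(\Q)$ are conjugate. By Lemma~\ref{lem:surface}, we may thus identify $\End(B^2_\Qbar)\otimes\Q$ with $\End_\Q(\Q(\zeta))$ so that $\sigma$ acts as conjugation by $s$. By \eqref{eq:s}, the group $G_1$ is Galois stable.

The sum of the $G_1$-translates of the adelic Tate module of $B^2$ is a Galois stable lattice. It defines an abelian fourfold $A_1/\Q$, isogenous to $B^2$, on which $G_1$ acts by automorphisms. Summing the $G_1$-translates of a polarization over $\Q$ gives a $G_1$-invariant polarization over $\Q$. Choose an elliptic curve $E_0/\Q$ without CM that is not isogenous to $E$ over $\Qbar$. Let $X$ be $A=A_1\times E_0^{g-4}$ with the product polarization.

Over $F$, the variety $A$ is isogenous to $E^4\times E_0^{g-4}$. By \cite{Se72} and Faltings' isogeny theorem, its $\ell$-adic monodromy group over $F$ is $\GL_2$ if $g=4$, and the fiber product of two copies of $\GL_2$ over the determinant if $g>4$. Both groups are connected. Since $\sigma$ acts nontrivially on the endomorphisms of $A$, the field $F=\Q(\sqrt7)$ is the one attached to $X$ in the introduction.

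Let $h=(\tau_3,\sigma)\in G_X$. By \eqref{eq:s}, we have $h^2=\zeta^4$ and $h\zeta h^{-1}=\zeta^{-1}$. Thus $H=\langle\zeta,h\rangle$ is an admissible subgroup isomorphic to $\mathrm Q_{16}$, with $H\cap G=\langle\zeta\rangle$. By Lemma~\ref{lem:Q16}, it is locally unobstructed but is not a type. So (i) of Theorem~\ref{thm:main} fails for $X$.

Now let $S=S_H$. The group $H_S=H\cdot\ker\varepsilon$ is admissible and locally unobstructed. Let $(\gamma,\sigma')\in\ker\varepsilon$. If $\sigma'=\sigma$, then Lemma~\ref{lem:tw}(iii) shows that $\gamma$ acts on $A_1$ as $qs^{-1}$ for some $q\in\Q^*$. This is impossible, because $\gamma$ has finite order and $(qs^{-1})^2=-q^2/3\neq\pm1$. Hence $\sigma'=1$ and $\gamma$ is central in $\End(A_\Qbar)$, so $\gamma$ acts by a sign on each of $A_1$ and $E_0^{g-4}$.

It follows that $H_S\subseteq H\times\{\pm1\}$, where the second factor acts on $E_0^{g-4}$ and is omitted if $g=4$. A solution for $H_S$ over $\Q$ would project to a solution for $H$, so there is none. A twist whose type $H'$ satisfies $S_{H'}=S$ would provide one, since $H'\subseteq H_S$. Therefore $S$ does not come from a twist.
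\end{proof}

\begin{remark}\label{rem:curves}
Some restriction on curves is needed as well. Bragg \cite{Bra23} shows that every finite \'etale group scheme over a field is the automorphism group scheme of a curve. Apply this over $\Q$ to $G_1$ with the Galois action \eqref{eq:s}, to obtain a curve $X$. Since $\sigma$ acts on $G_1$ by an outer automorphism, Lemma~\ref{lem:tw}(iii) shows that the image of $\ker\varepsilon$ in $G_1\rtimes\langle\sigma\rangle$ lies in the center $\{\pm1\}$ of $G_1$. The preimage of $H$ in $G_X$ thus contains $\ker\varepsilon$, and it gives a counterexample to (i) and (iii). By Theorem~\ref{thm:main}, any such curve has genus at least $4$. We do not know the least possible genus.
\end{remark}

\begin{thebibliography}{ACLLM18}

\bibitem[ACLLM18]{ACLLM} S. Arora, V. Cantoral-Farf\'an, A. Landesman, D. Lombardo, J.S. Morrow, \emph{The twisting Sato-Tate group of the curve $y^2=x^8-14x^4+1$}, Math. Z. \textbf{290} (2018); arXiv:1608.06784.

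\bibitem[AD09]{AD09} M. Artebani, I. Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. \textbf{55} (2009), 235--273.

\bibitem[BK15]{BK15} G. Banaszak, K.S. Kedlaya, \emph{An algebraic Sato-Tate group and Sato-Tate conjecture}, Indiana Univ. Math. J. \textbf{64} (2015), 245--274.

\bibitem[Bli17]{Bli17} H.F. Blichfeldt, \emph{Finite Collineation Groups}, University of Chicago Press, 1917.

\bibitem[Bra23]{Bra23} D. Bragg, \emph{Automorphism groups of curves over arbitrary fields}, arXiv preprint (2023).

\bibitem[BY26]{BY26} G. Bresciani, T. Yang, \emph{Neutral representations in dimension $\leq3$ and fields of moduli}, arXiv:2604.08773.

\bibitem[Car06]{Car06} G. Cardona, \emph{Representations of $G_k$-groups and twists of the genus two curve $y^2=x^5-x$}, J. Algebra \textbf{303} (2006), 707--721.

\bibitem[FG18]{FG18} F. Fit\'e, X. Guitart, \emph{Fields of definition of elliptic $k$-curves and the realizability of all genus $2$ Sato-Tate groups over a number field}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4623--4659.

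\bibitem[FKRS12]{FKRS12} F. Fit\'e, K.S. Kedlaya, V. Rotger, A.V. Sutherland, \emph{Sato-Tate distributions and Galois endomorphism modules in genus $2$}, Compos. Math. \textbf{148} (2012), 1390--1442.

\bibitem[FKS25]{FKS25} F. Fit\'e, K.S. Kedlaya, A.V. Sutherland, \emph{Sato-Tate groups of abelian threefolds}, Mem. Amer. Math. Soc. \textbf{312} (2025), no. 1582.

\bibitem[FLS18]{FLS18} F. Fit\'e, E. Lorenzo Garc\'ia, A.V. Sutherland, \emph{Sato-Tate distributions of twists of the Fermat and the Klein quartics}, Res. Math. Sci. \textbf{5} (2018); arXiv:1712.07105.

\bibitem[FS14]{FS14} F. Fit\'e, A.V. Sutherland, \emph{Sato-Tate distributions of twists of $y^2=x^5-x$ and $y^2=x^6+1$}, Algebra Number Theory \textbf{8} (2014), 543--585; arXiv:1203.1476.

\bibitem[Joh17]{Joh17} C. Johansson, \emph{On the Sato-Tate conjecture for non-generic abelian surfaces}, with an appendix by F. Fit\'e, Trans. Amer. Math. Soc. \textbf{369} (2017), 6303--6325.

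\bibitem[LL19]{LL19} D. Lombardo, E. Lorenzo Garc\'ia, \emph{Computing twists of hyperelliptic curves}, J. Algebra \textbf{519} (2019); arXiv:1611.04856.

\bibitem[Lor18]{Lor18} E. Lorenzo Garc\'ia, \emph{Twists of non-hyperelliptic curves of genus $3$}, Int. J. Number Theory \textbf{14} (2018); arXiv:1604.02410.

\bibitem[LS24]{LS24} D. Loughran, T. Santens, \emph{Malle's conjecture and Brauer groups of stacks}, arXiv:2412.04196.

\bibitem[Se72]{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Se12]{Se12} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[Top93]{Top93} J. Top, \emph{Descent by $3$-isogeny and $3$-rank of quadratic fields}, in Advances in Number Theory, Oxford University Press, 1993, 303--317.

\bibitem[Tre14]{Tre14} A.S. Trepalin, \emph{Rationality of the quotient of $\PP^2$ by finite group of automorphisms over arbitrary field of characteristic zero}, Cent. Eur. J. Math. \textbf{12} (2014); arXiv:1110.6338.

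\bibitem[Tre21]{Tre21} A.S. Trepalin, \emph{Quotients of Severi-Brauer surfaces}, Dokl. RAN. Math. Inf. Proc. Upr. \textbf{501} (2021), 84--88.

\bibitem[Vos98]{Vos98} V.E. Voskresenski\u\i, \emph{Algebraic Groups and Their Birational Invariants}, Transl. Math. Monogr. \textbf{179}, Amer. Math. Soc., 1998.

\end{thebibliography}
\end{document}
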